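\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Invariance and products for free Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ and $\delta_0$ denote the free Hausdorff dimension and the
microstates free entropy dimension. Three questions about $\HH$ left open
by Jung are answered. First, $\HH(X)$ depends only on the tracial
$*$-algebra generated by $X$. Second, $\HH(X\cup Y)\le\HH(X)+\delta_0(Y)$
for all tuples $X$ and $Y$. Third, $\HH$ is not subadditive, and it can be
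strictly smaller than $\delta_0$. More precisely, whenever $1\le a<b\le n$
there are freely independent $n$-tuples $X$ and $Y$, each generating a copy
of $L(\mathbb F_2)$, with $\HH(X)=\HH(Y)=a$, $\delta_0(X)=\delta_0(Y)=b$,
and $\HH(X\cup Y)=a+b$. The examples use the recently proved isomorphism of
the free group factors.
\end{abstract}
\maketitle

\section*{introduction}

The Hausdorff dimension of a subset of Euclidean space is unchanged by
bi-Lipschitz maps. It never exceeds the upper Minkowski dimension, and for
nonempty compact sets the two are tied together by the product inequalities
\[
\dim_H E+\dim_H F\le\dim_H(E\times F)\le\dim_H E+\overline{\dim}_M F
\]
(see \cite{marstrand}, \cite{mattila}). The first of these can be strict.
Examples go back to Besicovitch and Moran \cite{bm}: each set is thin along
some sequence of scales, but the two are never thin at the same scale. This
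note is about what becomes of these facts for matricial microstates.

Let $X=\{x_1,\ldots,x_n\}$ be a tuple of selfadjoint elements in a von
Neumann algebra with a faithful normal tracial state $\varphi$.
Voiculescu's microstate space $\Gamma_R(X;m,k,\gamma)$ consists of the
$n$-tuples of selfadjoint $k\times k$ matrices of norm at most $R$ whose
moments of degree at most $m$, computed with the normalized trace $tr_k$,
differ from those of $X$ by less than $\gamma$. It carries the metric given
by $|\xi|_2^2=\sum_i tr_k(\xi_i^2)$. Write $K_\epsilon(E)$ for the least
number of $\epsilon$-balls that cover $E$, and put
\[
\KK_{\epsilon,R}(X)=\inf_{m,\gamma}\limsup_{k\to\infty}
k^{-2}\log K_\epsilon(\Gamma_R(X;m,k,\gamma)),\qquad
\KK_\epsilon(X)=\sup_R\KK_{\epsilon,R}(X).
\]
By \cite{jung:lemma}, the modified free entropy dimension is
\[
\delta_0(X)=\limsup_{\epsilon\to0}\frac{\KK_\epsilon(X)}{|\log\epsilon|},
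\]
so it plays the role of upper Minkowski dimension.

Jung introduced the Hausdorff counterpart in \cite{jung:fractal}. Let
$H^s_\epsilon(E)$ be the infimum of $\sum_j(\operatorname{diam}E_j)^s$ over
all countable covers of $E$ by sets $E_j$ of diameter at most $\epsilon$.
Then
\[
\HH^r(X)=\sup_{R,\epsilon}\ \inf_{m,\gamma}\ \limsup_{k\to\infty}
k^{-2}\log H^{rk^2}_\epsilon(\Gamma_R(X;m,k,\gamma)),
\]
\[
\HH(X)=\inf\{r>0:\HH^r(X)=-\infty\}.
\]
He proved that $\HH\le\delta_0$. He also found that equality holds for a
single selfadjoint element, for generators of a finite dimensional algebra,
for tuples of finite free entropy, for free families of selfadjoint
elements, and for certain generators of the interpolated free group factors
(\cite{jung:fractal}, \cite{jung:fractal2}, \cite{jung:lfr}). I know of no
earlier example in which the two dimensions differ.

Three basic points were left undecided in \cite{jung:fractal}, at the end
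of Section 3.2 and the beginning of Section 4.
\begin{enumerate}
\item[(a)] Is $\HH$ an invariant of the generated $*$-algebra? Jung proved
this for a modified quantity $\overline\HH$, designed for the purpose,
which satisfies $\HH\le\overline\HH\le\delta_0$.
\item[(b)] Does $\HH(X\cup Y)\le\HH(X)+\delta_0(Y)$ always hold? He noted
that it does when $Y$ is a free union of tuples generating hyperfinite
algebras.
\item[(c)] Can $\HH(X\cup Y)$ be strictly larger than $\HH(X)+\HH(Y)$?
\end{enumerate}
I will show that the answer to all three is yes, and that
$\overline\HH=\HH$. For (c), let $1\le a<b\le n$. I will construct free
$n$-tuples $X$ and $Y$, each generating a copy of $L(\mathbb F_2)$, such
that
\[
\HH(X)=\HH(Y)=a,\qquad \delta_0(X)=\delta_0(Y)=b,\qquad \HH(X\cup Y)=a+b.
\]
This cannot be improved. An $n$-tuple which has microstates and generates a
$\mathrm{II}_1$ factor satisfies $1\le\HH\le\delta_0\le n$ by
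\cite{jung:fractal}, so every possible gap between the two dimensions
occurs. Moreover $a+b$ is the largest value that (b) allows. In particular,
two tuples of free Hausdorff dimension $1$ can have a union of arbitrarily
large free Hausdorff dimension.

The answers to (a) and (b) come from a volume comparison with disjoint
translates of an operator norm ball. The examples need one deep input, the
isomorphism $L(\mathbb F_\infty)\cong L(\mathbb F_2)$. It is due to OpenAI
\cite{openai}, and Shlyakhtenko \cite{shl} has given a self-contained proof
of a stronger $C^*$-algebraic statement. The isomorphism already shows that
neither $\HH$ nor $\delta_0$ is a von Neumann algebra invariant. It does not
by itself separate them, since they agree on every semicircular family.
Here it is used to change the apparent dimension of a single tuple
infinitely often as the scale decreases.

Section 1 fixes notation and collects some covering estimates. Section 2
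answers (a) and (b), and also proves a lower product inequality for free
tuples. Section 3 contains the examples and is the only place where the
isomorphism is used.

\section{preliminaries and notation}

Tuples are finite and have selfadjoint entries, and $X\cup Y$ denotes
concatenation. $\Alg(X)$ and $W^*(X)$ are the unital $*$-algebra and the
von Neumann algebra generated by $X$. The symbol $|\cdot|_2$ is also used
for the $L^2$-norm of tuples of operators. Balls are closed, are taken with
respect to $|\cdot|_2$, and may be centered anywhere in
$(M_k^{sa}(\mathbb C))^n$. All tuples are assumed to have microstates. For
the others both dimensions are $-\infty$, and there is nothing to prove.

The first lemma is standard.

\begin{lemma}\label{extend}
Suppose $Y\subset W^*(X)$ and $X=f(Y)$ for a tuple $f$ of selfadjoint
polynomials. Let $R'>0$ be at least the norm of every entry of $Y$. Given
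$R,m,\gamma$ and $\rho>0$, there are $m',\gamma'$ such that, for every $k$,
each point of $\Gamma_R(X;m',k,\gamma')$ is within $\rho$ of a point of
$f(\Gamma_{R'}(Y;m,k,\gamma))$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\xi_l\in\Gamma_R(X;l,k_l,1/l)$ for all
$l$. They define a trace preserving embedding of $W^*(X)$ into a tracial
ultraproduct of the algebras $M_{k_l}(\mathbb C)$. Lift the image of $Y$ to
selfadjoint tuples $\zeta_l$ whose entries have norm at most $R'$. Along
the ultrafilter, the moments of $\zeta_l$ tend to those of $Y$ and
$|\xi_l-f(\zeta_l)|_2\to0$. This is a contradiction.
\end{proof}

Taking $Y=X$ gives
\begin{equation}\label{cutoff}
\KK_{2\epsilon}(X)\le\KK_{\epsilon,R}(X)\le\KK_\epsilon(X)
\qquad\text{if }R\ge\max_i\|x_i\|.
\end{equation}
On an operator norm ball a polynomial is $|\cdot|_2$-Lipschitz, with a
constant independent of $k$. So the lemma also yields the following fact of
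Voiculescu (see \cite{dvv:strong}):
\begin{equation}\label{mono}
X\subset\Alg(Y)\ \text{ and }\ Y\subset W^*(X)\quad\Longrightarrow\quad
\delta_0(X)\le\delta_0(Y).
\end{equation}
I will also use that $\delta_0(X)\le1$ when $W^*(X)$ is hyperfinite
\cite{jung:hf}, and the following count of matrix entries.

\begin{lemma}\label{corner}
Suppose one entry of $Z$ is a projection $p$, and let $w=w^*$. Then
$\delta_0(Z\cup\{w\})\le\delta_0(Z)+d$, where $d=\varphi(p)^2$ if $w=pwp$,
and $d=1-\varphi(p)^2$ if $pwp=0$.
\end{lemma}

\begin{proof}
Fix $R\ge1$ dominating the norms of all the entries, and fix
$\epsilon\in(0,1)$. Consider
$(\zeta,\omega)\in\Gamma_R(Z\cup\{w\};m,k,\gamma)$, and let $\zeta_p$ be
the coordinate corresponding to $p$. If $m$ is large and $\gamma$ is small,
then $\zeta_p$ is within $\epsilon$ of a projection $P$ with
$|tr_k(P)-\varphi(p)|<\epsilon$. Also
$|\omega-\zeta_p\omega\zeta_p|_2<\epsilon$ in the first case, and
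$|\zeta_p\omega\zeta_p|_2<\epsilon$ in the second.

Cover $\Gamma_R(Z;m,k,\gamma)$ by the least possible number of
$\epsilon$-balls, and group the pairs $(\zeta,\omega)$ according to a ball
containing $\zeta$. In each nonempty group fix the projection $P$ of one
member. Every member then has $|\zeta_p-P|_2\le3\epsilon$. Hence its
$\omega$ is within $7R^2\epsilon$ of a fixed real subspace $W$, namely
$PM_k^{sa}(\mathbb C)P$ in the first case and its orthogonal complement in
the second. Since $\dim W\le(d+2\epsilon)k^2$, the ball of radius $R$ in
$W$ is covered by at most $(3R/\epsilon)^{(d+2\epsilon)k^2}$ balls of
radius $\epsilon$. Thus
\[
\KK_{9R^2\epsilon,R}(Z\cup\{w\})\le\KK_{\epsilon,R}(Z)
+(d+2\epsilon)\log(3R/\epsilon).
\]
Divide by $|\log\epsilon|$ and apply \eqref{cutoff}.
\end{proof}

Let $B_\rho$ be the ball of radius $\rho$ about $0$ in
$(M_k^{sa}(\mathbb C))^n$. Let $D_\rho\subset B_\rho$ be the set of tuples
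whose entries have operator norm at most $\rho/\sqrt n$. By the volume
estimates of \cite{raymond}, there is a $c\in(0,1)$, depending only on $n$,
such that
\begin{equation}\label{volume}
\vol(D_\rho)\ge c^{nk^2}\vol(B_\rho).
\end{equation}

A GUE matrix $G$ is a random element of $M_k^{sa}(\mathbb C)$ with density
proportional to $\exp(-k^2|G|_2^2/2)$. If $\Pi$ is the orthogonal
projection onto a real subspace of dimension $d$, then for all $w$ and all
$t>0$,
\begin{equation}\label{smallball}
\Pr\bigl(|\Pi(G-w)|_2\le t\bigr)\le e^{k^2/2}\,t^d.
\end{equation}
Indeed, for $d\ge1$ the density of $\Pi G$ is at most $(k^2/2\pi)^{d/2}$,
and a $d$-dimensional ball of radius $t$ has volume at most
$(2\pi e/d)^{d/2}t^d$. The product is $(ek^2/d)^{d/2}t^d$, and
$(ek^2/d)^{d/2}$ increases with $d$ for $d\le k^2$.

\section{covers with a smallest scale}

Here is what goes wrong with the classical proofs of (a) and (b). A
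polynomial relation among operators holds for their microstates only up to
an error, so it gives no information about sets smaller than that error.
Likewise, one choice of $(m,\gamma)$ controls covering numbers only down to
some positive scale. One can reduce the error by refining $(m,\gamma)$, but
an efficient cover of the refined space might then use still smaller sets.

The way out is that a microstate space contains a translate of $D_\rho$
around every point of a slightly smaller microstate space. Sets of diameter
below $\rho$ cover these translates inefficiently, so they can be traded
for balls of radius $2\rho$. Once this is done, $(m,\gamma)$ may be refined
at will while $\rho$ stays fixed.

\begin{definition}
For a bounded set $E\subset(M_k^{sa}(\mathbb C))^n$ and
$0<\rho\le\epsilon$, let $C^s_{\rho,\epsilon}(E)$ be the infimum of
$\sum_jt_j^s$ over all finite covers of $E$ by balls with radii
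$t_j\in[\rho,\epsilon]$. For $r>0$, a tuple $X$ is \emph{$r$-small} if for
all $R,\epsilon>0$ there are $\rho,m,\gamma$ such that
\[
C^{rk^2}_{\rho,\epsilon}(\Gamma_R(X;m,k,\gamma))<1
\quad\text{for all large }k.
\]
\end{definition}

\begin{lemma}\label{translate}
If $E\subset(M_k^{sa}(\mathbb C))^n$ is bounded, $0<s\le nk^2$, and
$0<\rho\le\epsilon$, then
\[
C^s_{\rho,2\epsilon}(E)\le(2/c)^{nk^2}\,H^s_\epsilon(E+D_\rho).
\]
\end{lemma}

\begin{proof}
Cover $E+D_\rho$ by nonempty sets $E_j$ with diameters $d_j\le\epsilon$ and
$\sum_jd_j^s<\infty$. Call $E_j$ large if $d_j>\rho$. There are finitely
many large sets. For each of them take a ball of radius $2d_j$ centered at
one of its points. These balls cover the set $E'$ of those $\xi\in E$ for
which $\xi+D_\rho$ meets a large set.

Choose a maximal family $\xi_1,\ldots,\xi_l$ in $E\setminus E'$ with mutual
distances greater than $2\rho$. The translates $\xi_i+D_\rho$ are disjoint,
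and they are covered by the sets $E_j$ with $d_j\le\rho$. Each $E_j$ lies
in a ball of radius $d_j$. Comparing volumes by means of \eqref{volume},
\[
l\,(c\rho)^{nk^2}\le\sum_{d_j\le\rho}d_j^{\,nk^2}
\le\rho^{nk^2-s}\sum_{d_j\le\rho}d_j^s.
\]
By maximality, the balls of radius $2\rho$ about the $\xi_i$ cover
$E\setminus E'$. Therefore
\[
C^s_{\rho,2\epsilon}(E)\le\sum_{d_j>\rho}(2d_j)^s+l\,(2\rho)^s
\le(2/c)^{nk^2}\sum_jd_j^s. \qedhere
\]
\end{proof}

\begin{lemma}\label{criterion}
If $X$ is $r$-small, then $\HH(X)\le r$. If $\HH(X)<r$, then $X$ is
$r$-small. Moreover,
\begin{equation}\label{liminf}
\HH(X)\le\liminf_{\epsilon\to0}\frac{\KK_\epsilon(X)}{|\log\epsilon|}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $X$ is $r$-small and $r'>r$. Fix $R,\epsilon_0>0$ and take
$\epsilon\le\epsilon_0/2$. For suitable $m,\gamma$ and all large $k$,
\[
H^{r'k^2}_{\epsilon_0}(\Gamma_R(X;m,k,\gamma))
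\le(2^{r'}\epsilon^{r'-r})^{k^2}.
\]
As $\epsilon$ can be arbitrarily small, $\HH^{r'}(X)=-\infty$. Thus
$\HH(X)\le r$.

If $r$ exceeds the right side of \eqref{liminf}, there are arbitrarily
small $\rho$ with $\KK_\rho(X)<r|\log\rho|$. Covers by balls of the single
radius $\rho$ then show that $X$ is $r$-small. This proves \eqref{liminf}.
Since $\delta_0(X)\le n$, it also shows that every $n$-tuple is $r$-small
for $r>n$.

It remains to treat $\HH(X)<r\le n$. In this case $\HH^r(X)=-\infty$. Given
$R$ and $\epsilon$, there are therefore $m,\gamma$ such that
\[
H^{rk^2}_{\epsilon/2}(\Gamma_{R+1}(X;m,k,2\gamma))<(c/2)^{nk^2}
\quad\text{for all large }k.
\]
Choose $\rho\le\epsilon/2$ so small that, for every $k$,
\[
\Gamma_R(X;m,k,\gamma)+D_\rho\subset\Gamma_{R+1}(X;m,k,2\gamma).
\]
Lemma \ref{translate} now gives
$C^{rk^2}_{\rho,\epsilon}(\Gamma_R(X;m,k,\gamma))<1$ for all large $k$.
\end{proof}

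With this criterion in hand, the classical arguments go through.

\begin{theorem}\label{invariance}
If $X\subset\Alg(Y)$ and $Y\subset W^*(X)$, then $\HH(X)\le\HH(Y)$. In
particular, $\HH(X)=\HH(Y)$ whenever $\Alg(X)=\Alg(Y)$.
\end{theorem}

\begin{proof}
Take $f$ and $R'$ as in Lemma \ref{extend}. Let $\Lambda$ be a
$|\cdot|_2$-Lipschitz constant for $f$ on tuples whose entries have norm at
most $R'$, and set $A=2\Lambda+1$. Let $\HH(Y)<r<r'$. Fix $R$, and fix any
$\epsilon>0$ with $A^{r'}\epsilon^{r'-r}\le1$.

By Lemma \ref{criterion} there are $\rho,m,\gamma$ such that, for large
$k$, $\Gamma_{R'}(Y;m,k,\gamma)$ is covered by balls of radii
$t_j\in[\rho,\epsilon]$ with $\sum_jt_j^{rk^2}<1$. Discard the balls that
miss this space, and pick a microstate $\zeta_j$ in each of the others. By
Lemma \ref{extend} there are $m',\gamma'$ such that each point of
$\Gamma_R(X;m',k,\gamma')$ is within $\rho+2\Lambda t_j\le At_j$ of
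$f(\zeta_j)$ for some $j$. So for large $k$,
\[
C^{r'k^2}_{\rho,A\epsilon}(\Gamma_R(X;m',k,\gamma'))
\le(A^{r'}\epsilon^{r'-r})^{k^2}\sum_jt_j^{rk^2}<1.
\]
Hence $X$ is $r'$-small, and $\HH(X)\le r'$.
\end{proof}

Jung's modified dimension $\overline\HH$ is defined in the same way as
$\HH$, with two changes. The covering sets must be subsets of the
microstate space of diameter at least $\lambda\sqrt\gamma$, and a supremum
over $\lambda>0$ is taken after the infimum over $m$ and $\gamma$.

\begin{corollary}
$\overline\HH(X)=\HH(X)$.
\end{corollary}

\begin{proof}
By \cite[Section 4]{jung:fractal}, $\HH\le\overline\HH$ and both vanish on
scalar tuples. So assume that $x_1$, say, is not a scalar. There is then a
$\kappa>0$ with $|\xi_1-tr_k(\xi_1)|_2\ge\kappa$ for all sufficiently good
microstates $\xi$. The unitary conjugates of $\xi_1$ average to
$tr_k(\xi_1)$, and the unitary orbit of $\xi$ is connected. Thus for each
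$t\le\kappa$ this orbit has a point at distance exactly $t$ from $\xi$.

Let $\HH(X)<r<r'$, and fix $R$, $\lambda$ and $\epsilon\le\kappa$. Take
$\rho,m,\gamma$ from the definition of $r$-smallness. Keeping $\rho$ fixed,
refine $(m,\gamma)$ until the preceding paragraph applies and
$\lambda\sqrt\gamma\le\rho$. Replace each covering ball of radius $t_j$
that contains a microstate $\xi$ by the set of microstates within $2t_j$ of
$\xi$. The new sets cover the microstate space, and their diameters lie in
$[t_j,4t_j]\subset[\lambda\sqrt\gamma,4\epsilon]$. The sum of the
$r'k^2$-th powers of these diameters is at most
$(4^{r'}\epsilon^{r'-r})^{k^2}$. Letting $\epsilon\to0$ gives
$\overline\HH(X)\le r'$.
\end{proof}

\begin{theorem}\label{upper}
For all tuples $X$ and $Y$, $\ \HH(X\cup Y)\le\HH(X)+\delta_0(Y)$.
\end{theorem}

\begin{proof}
Let $r>\HH(X)$, $d>\delta_0(Y)$ and $r'>r+d$. Fix $R$. Fix any
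$\epsilon<1/2$ so small that $3^{r'}\epsilon^{r'-r-d}\le1$ and
$\KK_t(Y)<d|\log t|$ for all $t\le2\epsilon$. There are $\rho,m,\gamma$
such that, for large $k$, $\Gamma_R(X;m,k,\gamma)$ is covered by balls of
radii $t_j\in[\rho,\epsilon]$ with $\sum_jt_j^{rk^2}<1$.

The set $T$ of integer powers of $2$ in $[\rho,2\epsilon]$ is finite. So
after refining $(m,\gamma)$, with $\rho$ unchanged, one also has
$K_t(\Gamma_R(Y;m,k,\gamma))\le t^{-dk^2}$ for all $t\in T$ and all large
$k$. Use this with the element $t$ of $T\cap[t_j,2t_j)$. It follows that
the product of the $j$th ball with $\Gamma_R(Y;m,k,\gamma)$ is covered by
at most $t_j^{-dk^2}$ balls of radius $3t_j$. These products cover
$\Gamma_R(X\cup Y;m,k,\gamma)$, whence
\[
C^{r'k^2}_{\rho,3\epsilon}(\Gamma_R(X\cup Y;m,k,\gamma))
\le\sum_jt_j^{-dk^2}(3t_j)^{r'k^2}\le\sum_jt_j^{rk^2}<1.
\]
Thus $X\cup Y$ is $r'$-small.
\end{proof}

Lower bounds will come from a version of the mass distribution principle.

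\begin{lemma}\label{mass}
Let $R,A,\epsilon_0>0$ and $d\ge0$. Suppose that for every finite
$T\subset(0,\epsilon_0)$ and all $m,\gamma$, there are infinitely many $k$
for which $\Gamma_R(X;m,k,\gamma)$ carries a Borel measure $\mu$ of mass at
least $1/2$ with
\[
\mu(B)\le(At^d)^{k^2}\quad\text{for every ball $B$ of radius }t\in T.
\]
Then $\HH(X)\ge d$.
\end{lemma}

\begin{proof}
Let $0<r<d$, and choose $\epsilon<\epsilon_0/2$ with
$2^dA\epsilon^{d-r}\le1/2$. Given $\rho,m,\gamma$, let $T$ be the set of
integer powers of $2$ in $[\rho,2\epsilon]$. For the values of $k$ in the
hypothesis, any cover of $\Gamma_R(X;m,k,\gamma)$ by balls of radii
$t_j\in[\rho,\epsilon]$ satisfies
\[
\tfrac12\le\sum_j(2^dAt_j^d)^{k^2}\le2^{-k^2}\sum_jt_j^{rk^2}.
\]
So $X$ is not $r$-small, and $\HH(X)\ge r$ by Lemma \ref{criterion}.
\end{proof}

The lower product inequality is not needed for the examples, but it
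completes the comparison with the classical case. It requires both
microstate spaces to be large for the same values of $k$. So let
$\underline\HH$ be defined like $\HH$, with $\liminf_k$ in place of
$\limsup_k$. Obtaining Frostman measures by duality with weighted covers,
as is done below, is an idea of Howroyd \cite{howroyd}.

\begin{theorem}\label{lower}
If $X$ and $Y$ are free, then $\HH(X\cup Y)\ge\HH(X)+\underline\HH(Y)$.
\end{theorem}

\begin{proof}
Let $0<r<\HH(X)$ and $0<r'<\underline\HH(Y)$. (If one of the dimensions is
zero, use the exponent $0$ and a point mass for that tuple.) Apply the
first paragraph of the proof of Lemma \ref{criterion} to $X$, and its
$\liminf$ version to $Y$. This gives $R$ and $\epsilon_0$ such that, for
all $\rho\le2\epsilon_0$ and all $m,\gamma'$,
\[
C^{rk^2}_{\rho,2\epsilon_0}(\Gamma_R(X;m,k,\gamma'))\ge1,\qquad
C^{r'k^2}_{\rho,2\epsilon_0}(\Gamma_R(Y;m,k,\gamma'))\ge1.
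\]
The first inequality holds for infinitely many $k$, and the second for all
large $k$.

Fix $m,\gamma$ and a nonempty finite $T\subset(0,\epsilon_0)$, and put
$\rho=\min T$. By Voiculescu's asymptotic freeness theorem
\cite{dvv:strong} there is a $\gamma'$ with the following property for all
large $k$. Whenever $\xi\in\Gamma_R(X;m,k,\gamma')$ and
$\zeta\in\Gamma_R(Y;m,k,\gamma')$, the unitaries $u$ with
$(\xi,u\zeta u^*)\in\Gamma_R(X\cup Y;m,k,\gamma)$ have Haar measure greater
than $1/2$. Take a large $k$ for which both displayed inequalities hold.

Let $F$ be a maximal $\rho$-separated subset of $\Gamma_R(X;m,k,\gamma')$,
so that $\log|F|=O(k^2)$. Assign the cost $(2t)^{rk^2}$ to a ball of radius
$t\in T$. Doubling the radii in a cover of $F$ by such balls gives a cover
of the microstate space, so every cover of $F$ costs at least $1$. By
\cite{chvatal}, the least cost of a cover of a finite set $F$ is at most
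$1+\log|F|$ times the least cost of a fractional cover. Linear programming
duality therefore provides a probability measure $\mu$ on $F$ with
\[
\mu(B)\le(1+\log|F|)(2t)^{rk^2}\le(2^{r+1}t^r)^{k^2}
\]
for all balls $B$ of radius $t\in T$. Construct $\nu$ for $Y$ in the same
way. By Fubini's theorem there is a unitary $u$ such that the image of
$\mu\times\nu$ under the isometry $(\xi,\zeta)\mapsto(\xi,u\zeta u^*)$
gives mass at least $1/2$ to $\Gamma_R(X\cup Y;m,k,\gamma)$. A ball of
radius $t$ lies in a product of two balls of radius $t$. So Lemma
\ref{mass} applies with $d=r+r'$.
\end{proof}

\section{generators with oscillating dimension}

The classical example is easily described in terms of binary digits. Split
$\mathbb N$ into consecutive blocks of rapidly growing length. Let $E$
consist of the numbers in $[0,1]$ whose digits vanish on the even blocks,
and $F$ of those whose digits vanish on the odd blocks. Both sets have
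Hausdorff dimension $0$. Yet every digit is unconstrained in one of them,
and $E\times F$ has Hausdorff dimension $1$.

For operators, a block of unconstrained digits corresponds to adding a
small multiple of a new semicircular family. In $L(\mathbb F_\infty)$ there
is always room for this. A block of zeros corresponds to approximating the
whole tuple by generators of small free entropy dimension. That is where
the isomorphism theorem enters, since it allows a bounded number of
generators to be placed in an arbitrarily small corner.

Fix an integer $n$ and real numbers $1\le a<b\le n$. Let
$\mathcal L=W^*(s_1,s_2,\ldots)\cong L(\mathbb F_\infty)$, where the $s_i$
are free standard semicircular elements. If $e\in\mathcal L$ is a
projection of trace $1/l$ with $l\in\mathbb N$, then
$e\mathcal Le\cong L(\mathbb F_\infty)$ by \cite{dvv:circular}. By
\cite{openai} or \cite{shl}, $L(\mathbb F_\infty)\cong L(\mathbb F_2)$.
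Consequently,
\begin{equation}\label{twogen}
e\mathcal Le\ \text{ is generated by two positive invertible elements of }
e\mathcal Le.
\end{equation}

Let $p\le q$ be the spectral projections of $s_1$ for initial segments of
$[-2,2]$ such that
\[
(n-1)\,\varphi(p)^2=a-1,\qquad (n-1)\bigl(1-\varphi(q)^2\bigr)=b-a.
\]
Here $p\le q$ because $b\le n$, and $q\ne1$ because $a<b$. Write
$\pi(w)=w-qwq$. This is an orthogonal projection on $L^2(\mathcal L)$.

Let $\mathcal Y$ be the set of tuples $y=(y_2,\ldots,y_n)$ of selfadjoint
contractions in $\mathcal L$. It is complete with respect to $|\cdot|_2$.
For $y\in\mathcal Y$ put
\[
X(y)=\{s_1,\ ps_2p+\pi(y_2),\ \ldots,\ ps_np+\pi(y_n)\}.
\]
The entries have norm at most $4$, and $|X(y)-X(y')|_2\le|y-y'|_2$. The
corners $ps_jp$ never change, and together with $s_1$ they account for
dimension $a$. The remaining $b-a$ will be switched on and off.

\begin{lemma}\label{atmostb}
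$\delta_0(X(y))\le b$ for every $y\in\mathcal Y$.
\end{lemma}

\begin{proof}
Let $Z$ consist of $s_1,p,q$ and the elements $ps_jp$ and $\pi(y_j)$ for
$2\le j\le n$. Then $X(y)\subset\Alg(Z)$ and $Z\subset W^*(X(y))$. The
first three entries of $Z$ commute, so they have free entropy dimension at
most $1$. By \eqref{mono} and Lemma \ref{corner},
$\delta_0(X(y))\le\delta_0(Z)\le1+(a-1)+(b-a)=b$.
\end{proof}

For $i\in\mathbb N$, let $\mathcal U_i$ be the set of $y\in\mathcal Y$ with
the following two properties:
\begin{enumerate}
\item[(i)] each of $s_1,\ldots,s_i$ is at $|\cdot|_2$-distance less than
$1/i$ from $\Alg(X(y))$;
\item[(ii)] $\KK_{\epsilon,4}(X(y))<(a+1/i)\,|\log\epsilon|$ for some
$\epsilon<1/i$.
\end{enumerate}
The next proof stores generators in a few matrix entries. This device is
familiar from work on the generator problem (see \cite{shen},
\cite{dssw}).

\begin{lemma}\label{thin}
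$\mathcal U_i$ is open and dense in $\mathcal Y$.
\end{lemma}

\begin{proof}
Polynomials in $X(y)$ are $|\cdot|_2$-continuous in $y$, so (i) is an open
condition. The strict inequality in (ii) is witnessed by a single pair
$(m,\gamma)$. For $y'$ near $y$ one has
$\Gamma_4(X(y');m,k,\gamma/2)\subset\Gamma_4(X(y);m,k,\gamma)$ for all $k$,
so (ii) is open as well. For density it is enough to approximate a given
$y$ by some $y'$ with $W^*(X(y'))=\mathcal L$ and
$\delta_0(X(y'))<a+1/i$.

Take a large integer $l>5i$ with $1/l\le1-\varphi(q)$. Choose a partition
of unity by projections $e_1,\ldots,e_l\in W^*(s_1)$ of trace $1/l$, with
$e_1\le1-q$. Extend it to a system of matrix units $e_{\alpha\beta}$ in
$\mathcal L$. By \eqref{twogen}, $e_1\mathcal Le_1$ has positive invertible
generators $g_1,g_2$.

Let $Z_0$ consist of the real and imaginary parts of the
$e_{\alpha\beta}$, the elements $g_1,g_2$, and the $3l$ elements
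$e_\alpha s_1$, $e_\alpha p$, $e_\alpha q$. The matrix units contribute at
most $1$ to $\delta_0(Z_0)$. Each of the other entries lies in a corner
$e_\alpha\mathcal Le_\alpha$, so Lemma \ref{corner} gives
\[
\delta_0(Z_0)\le1+(3l+2)/l^2\le1+5/l.
\]
Note that $s_1,p,q\in\Alg(Z_0)$ and $W^*(Z_0)=\mathcal L$. Put
$Z=Z_0\cup\{p,\,ps_2p,\ldots,ps_np\}$. By \eqref{mono} and Lemma
\ref{corner}, $\delta_0(Z)\le a+5/l$.

By Kaplansky's density theorem there are selfadjoint $v_j\in\Alg(Z_0)$ with
$\|v_j\|<1$ and $|v_j-y_j|_2<1/l$. Set
\[
z=g_1+g_2e_{12}+e_{21}g_2+\sum_{\alpha\ge3}(e_{1\alpha}+e_{\alpha1}),
\qquad y'_j=(1-e_1)v_j(1-e_1)+\sigma z.
\]
If $\sigma>0$ is small enough, then $y'\in\mathcal Y$ and
$|y'_j-y_j|_2\le4l^{-1/2}$ for each $j$.

Let $x$ be the second entry of $X(y')$. Since $e_1q=e_1p=0$, one has
$e_1x=\sigma e_1z$. The projections $e_\alpha$ belong to $W^*(s_1)$, so
$W^*(X(y'))$ contains every $e_1ze_\alpha$. These are $g_1$, $g_2e_{12}$,
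and $e_{1\alpha}$ for $\alpha\ge3$. Polar decomposition recovers $g_2$ and
$e_{12}$, and therefore $W^*(X(y'))=\mathcal L$. Finally
$X(y')\subset\Alg(Z)$, so \eqref{mono} gives
$\delta_0(X(y'))\le a+5/l<a+1/i$.
\end{proof}

Now for the scales at which the tuple is large.

\begin{definition}
A tuple $w\in\mathcal Y$ is \emph{noisy with amplitude} $\eta\in(0,1]$ if,
for some $N\ge n$,
\[
w_j=f_j(s_1,\ldots,s_N)+\eta\,s_{N+j}\qquad(2\le j\le n),
\]
where the $f_j$ are selfadjoint polynomials. Let $t\in(0,1)$ and
$\theta>0$. A tuple $y\in\mathcal Y$ is \emph{$\theta$-thick at scale $t$}
if $|y-w|_2<t$ for some noisy $w$ with amplitude at least $t^\theta$.
\end{definition}

Noisy tuples are dense in $\mathcal Y$, again by Kaplansky's theorem. Also,
a tuple which is $\theta$-thick at scale $t$ is $\theta'$-thick at that
scale for every $\theta'\ge\theta$.

Let $G=(G_1,G_2,\ldots)$ be independent $k\times k$ GUE matrices. Let
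$P\le Q$ be the spectral projections of $G_1$ for its lowest
$\lfloor k\varphi(p)\rfloor$ and $\lfloor k\varphi(q)\rfloor$ eigenvalues,
and put $\pi_k(w)=w-QwQ$. Call $v\in\mathcal Y$ \emph{polynomial} if its
entries are polynomials in the $s_i$. For such a $v$, let $v(G)$ be the
result of substituting $G_i$ for $s_i$, and define
\[
\xi_k(v)=\bigl(G_1,\ PG_2P+\pi_k(v_2(G)),\ \ldots,\
PG_nP+\pi_k(v_n(G))\bigr).
\]
Moments and operator norms of polynomials in $G$ converge in probability to
those of the same polynomials in the $s_i$ (\cite{dvv:limit}, \cite{ht}).
The convergence of moments persists when $P,Q$ are adjoined, with limits
$p,q$. This is because they can be approximated in $|\cdot|_2$ by uniformly
bounded polynomials in $G_1$. Hence the moments of $\xi_k(v)$ converge in
probability to those of $X(v)$. With probability tending to $1$, its
entries have norm at most $7$.

\begin{lemma}\label{random}
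Fix $y\in\mathcal Y$, $\theta\in(0,1/n)$ and a finite set $T\subset(0,1)$.
For every polynomial $v\in\mathcal Y$ close enough to $y$ there are events
$\Omega_k$, with $\Pr(\Omega_k)\to1$, such that the following holds for
large $k$. If $B$ is a ball of radius $t\in T$, then
\begin{equation}\label{frostman}
\Pr\bigl(\Omega_k\cap\{\xi_k(v)\in B\}\bigr)\le\bigl((2e)^n\,t^d\bigr)^{k^2}
\end{equation}
with $d=a$. If $y$ is $\theta$-thick at scale $t$, then \eqref{frostman}
also holds with $d=b-n\theta$.
\end{lemma}

\begin{proof}
For each $t\in T$ at which $y$ is $\theta$-thick, fix a noisy tuple $w^t$
witnessing this. If $v$ is close to $y$, then $|v-w^t|_2<t$ for all these
$t$. Let $\Omega_k$ be the event that $|v(G)-w^t(G)|_2<t$ for all these
$t$. Its probability tends to $1$.

Let $B$ have center $(c_1,\ldots,c_n)$ and radius $t\in T$. The maps
$w\mapsto PwP$ and $\pi_k$ are orthogonal projections with orthogonal
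ranges. So $\xi_k(v)\in B$ implies that, for $2\le j\le n$,
\begin{equation}\label{three}
|G_1-c_1|_2\le t,\qquad |P(G_j-c_j)P|_2\le t,\qquad
|\pi_k(v_j(G)-c_j)|_2\le t.
\end{equation}
Apply \eqref{smallball} to $G_2,\ldots,G_n$ conditionally on $G_1$, and
then to $G_1$. The first two conditions in \eqref{three} hold with
probability at most
\[
(e^{n/2}\,t^{a_k})^{k^2},\qquad\text{where }
a_k=1+(n-1)(\rank P/k)^2\longrightarrow a.
\]
As $T$ is finite, this proves the first assertion.

Now suppose $y$ is $\theta$-thick at scale $t$. Write
$w^t_j=f_j(s_1,\ldots,s_N)+\eta s_{N+j}$ with $\eta\ge t^\theta$. On
$\Omega_k$, the last condition in \eqref{three} forces
\[
\bigl|\pi_k\bigl(G_{N+j}+\eta^{-1}(f_j(G_1,\ldots,G_N)-c_j)\bigr)\bigr|_2
\le2t/\eta\le2t^{1-\theta}\qquad(2\le j\le n).
\]
Condition on $G_1,\ldots,G_N$. Since $N\ge n$, this determines $\pi_k$ and
also whether the first two conditions in \eqref{three} hold. By
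\eqref{smallball}, the conditional probability of the last display is at
most
\[
\bigl((2\sqrt e)^{n-1}\,t^{(1-\theta)b_k}\bigr)^{k^2},\qquad\text{where }
b_k=(n-1)\bigl(1-(\rank Q/k)^2\bigr)\longrightarrow b-a.
\]
Multiply the two bounds. The second assertion follows because $T$ is
finite, $a+(1-\theta)(b-a)\ge b-n\theta$, and
$e^{n/2}(2\sqrt e)^{n-1}<(2e)^n$.
\end{proof}

\begin{theorem}\label{main}
Let $n$ be an integer and $1\le a<b\le n$. There are freely independent
$n$-tuples $X$ and $Y$, with $W^*(X)\cong W^*(Y)\cong L(\mathbb F_2)$, such
that
\[
\HH(X)=\HH(Y)=a,\qquad\delta_0(X)=\delta_0(Y)=b,\qquad\HH(X\cup Y)=a+b.
\]
\end{theorem}

\begin{proof}
The argument has four parts.

\vspace{.1in}

\noindent Part 1: The construction. Put $t_0=1$. Choose recursively noisy
tuples $w^{(i)}\in\mathcal U_i$, with amplitudes $\eta_i$, and numbers
$t_i>0$ such that
\begin{itemize}
\item $|w^{(i)}-w^{(i-2)}|_2<t_{i-1}/2$ when $i\ge3$;
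\item $t_i\le\min\{\eta_i^{\,i},\,t_{i-1}/2\}$;
\item every point of $\mathcal Y$ within $t_i$ of $w^{(i)}$ lies in
$\mathcal U_i$.
\end{itemize}
At each step $w^{(i)}$ is chosen first and $t_i$ second. The choices are
possible by Lemma \ref{thin} and the density of the noisy tuples.

The odd terms converge to some $y\in\mathcal Y$, and the even terms to some
$\tilde y\in\mathcal Y$. The distance from $w^{(i)}$ to the limit of its
parity is at most
\[
\tfrac12(t_{i+1}+t_{i+3}+\cdots)<t_{i+1}.
\]
So that limit belongs to $\mathcal U_i$. It is also $(1/i)$-thick at every
scale $t\in[t_{i+1},t_i]$, because $\eta_i\ge t_i^{1/i}\ge t^{1/i}$. Thus,
for every $\theta>0$:
\begin{enumerate}
\item[(A)] each of $y,\tilde y$ lies in $\mathcal U_i$ for infinitely many
$i$;
\item[(B)] each of $y,\tilde y$ is $\theta$-thick at arbitrarily small
scales;
\item[(C)] at every sufficiently small scale, at least one of $y,\tilde y$
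is $\theta$-thick.
\end{enumerate}
In the free product $\mathcal L*\mathcal L$, let $X$ be the copy of $X(y)$
in the first factor and $Y$ the copy of $X(\tilde y)$ in the second. Parts
2 and 3 are written for $X$ and apply equally to $Y$.

\vspace{.1in}

\noindent Part 2: Generation and the upper bounds. By (A) and (i), every
$s_j$ lies in the $|\cdot|_2$-closure of $\Alg(X)$. Hence
$W^*(X)=\mathcal L\cong L(\mathbb F_2)$. By (A), (ii), \eqref{cutoff} and
\eqref{liminf}, $\HH(X)\le a$. Lemma \ref{atmostb} gives
$\delta_0(X)\le b$. Theorem \ref{upper} now shows that
$\HH(X\cup Y)\le a+b$.

\vspace{.1in}

\noindent Part 3: The lower bounds for one tuple. Let $m,\gamma$, a finite
set $T\subset(0,1)$, and $\theta\in(0,1/n)$ be given. Choose a polynomial
$v\in\mathcal Y$ so close to $y$ that Lemma \ref{random} applies and the
moments of $X(v)$ of degree at most $m$ are within $\gamma/2$ of those of
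$X$. Then $\xi_k(v)\in\Gamma_7(X;m,k,\gamma)$ with probability tending to
$1$. So for large $k$ the formula
\[
\mu(E)=\Pr\bigl(\Omega_k\cap\{\xi_k(v)\in E\}\bigr)
\]
defines a measure of mass at least $1/2$ on $\Gamma_7(X;m,k,\gamma)$. By
\eqref{frostman} with $d=a$ and Lemma \ref{mass}, $\HH(X)\ge a$.

If $y$ is $\theta$-thick at scale $t$, take $T=\{t\}$. Then
\eqref{frostman} with $d=b-n\theta$ bounds the mass of every $t$-ball, and
so
\[
\KK_t(X)\ge(b-n\theta)\,|\log t|-n\log(2e).
\]
By (B), $\delta_0(X)\ge b-n\theta$. Letting $\theta\to0$ gives
$\delta_0(X)\ge b$.

\vspace{.1in}

\noindent Part 4: The lower bound for the union. Fix $\theta\in(0,1/n)$,
and take $\epsilon_0\in(0,1)$ such that (C) holds at all scales below
$\epsilon_0$. Let $m,\gamma$ and a finite set $T\subset(0,\epsilon_0)$ be
given. Choose polynomial tuples $v$ and $\tilde v$ close to $y$ and
$\tilde y$. Form $\xi_k(v)$ and $\Omega_k$ from one sequence of GUE
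matrices, and form $\tilde\xi_k(\tilde v)$ and $\tilde\Omega_k$ from a
second, independent sequence. The two sequences are asymptotically free.
So if $v$ and $\tilde v$ are close enough to $y$ and $\tilde y$, then
\[
\bigl(\xi_k(v),\tilde\xi_k(\tilde v)\bigr)\in\Gamma_7(X\cup Y;m,k,\gamma)
\]
with probability tending to $1$. Use this pair and the event
$\Omega_k\cap\tilde\Omega_k$ to define a measure $\mu$ on
$\Gamma_7(X\cup Y;m,k,\gamma)$, as in Part 3. For large $k$ its mass is at
least $1/2$.

A ball $B$ of radius $t\in T$ lies in a product of two balls of radius $t$.
By (C), estimate \eqref{frostman} holds with $d=b-n\theta$ for one of the
factors, and it holds with $d=a$ for the other. By independence,
\[
\mu(B)\le\bigl((2e)^{2n}\,t^{\,a+b-n\theta}\bigr)^{k^2}.
\]
Lemma \ref{mass} gives $\HH(X\cup Y)\ge a+b-n\theta$, and $\theta$ can be
taken arbitrarily small.
\end{proof}

The case $a=1$, $b=n$ deserves to be stated separately.

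\begin{corollary}
For every $n\ge2$, $L(\mathbb F_2)$ has a generating $n$-tuple with $\HH=1$
and $\delta_0=n$. There are free tuples $X,Y$ with $\HH(X)=\HH(Y)=1$ and
$\HH(X\cup Y)=n+1$. Thus $\HH$ is not subadditive, and it is not additive
over free tuples.
\end{corollary}

Two points remain undecided here. I do not know whether \eqref{liminf} is
always an equality, nor whether $\underline\HH$ can be replaced by $\HH$ in
Theorem \ref{lower}.

\end{document}
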